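\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Recovery of anisotropic hyperelastic materials]{Recovery of piecewise analytic anisotropic hyperelastic materials from partial static data}
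\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse boundary value problem of static nonlinear elasticity in three dimensions. We prove that small displacements and the resulting tractions on an arbitrary open part of the boundary determine the stored energy of a piecewise analytic hyperelastic body. This includes all $21$ components of the stiffness tensor. No material symmetry or genericity is assumed, and the interfaces are unknown. The proof combines higher order linearization and localized potentials with frame indifference.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the identification of an elastic body from static tests on a part of its surface. This elastic counterpart of Calder\'on's problem has mostly been studied for linear isotropic materials. After Ikehata's work \cite{Ike} on the linearized problem, the Taylor series of the Lam\'e moduli at the boundary was determined in \cite{NU95}. Uniqueness was proved in \cite{NU94,ER} for a nearly constant shear modulus, and the recent preprint \cite{OAe} removes this restriction for smooth moduli and full data.

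Much less is known for anisotropic materials. Nakamura, Tanuma and Uhlmann \cite{NTU} studied boundary determination for transversely isotropic media. The result closest to ours is due to C\^arstea, Honda and Nakamura \cite{CHN}. They recover a general stiffness tensor from partial data when it is piecewise \emph{constant}, by using the curvature of the interfaces. We know of no uniqueness theorem for a general stiffness tensor that varies with position, even analytically. The anisotropic problem for a scalar equation was recently solved in \cite{OAc}, but for the elastic system there is already an obstacle at the boundary. The principal symbol of the linear Dirichlet-to-Neumann (DN) map does not determine the tensor, see Remark \ref{rmk:main}(b).

Inverse problems for nonlinear elasticity were considered in \cite{NS} for St.~Venant--Kirchhoff materials, in \cite{KN} for a scalar model, and in \cite{dHUW,UZ} for elastic waves. In these works the linear part of the equation is isotropic.

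Our approach is based on an idea of Harrach and Lin \cite{HL}, who treated a semilinear scalar equation with piecewise analytic coefficients. They use the \emph{higher order linearization} of \cite{KLU,FO,LLLS} to obtain integral identities for products of solutions of the linear equation. Instead of complex geometrical optics solutions, they insert \emph{localized potentials} \cite{Geb}, which concentrate where two media first differ. We follow this plan, but two ingredients of \cite{HL} are missing in elasticity. There is no analogue of the theorem of Kohn and Vogelius \cite{KV2} to identify the linear part, and a difference of tensors need not have a sign. We therefore recover the linear and the first nonlinear coefficient together. The new observation is that frame indifference fixes the second linearization on infinitesimal rotations, whatever the third order elastic constants are, and that rotations can be extracted from localized potentials.

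Let us describe the model, cf.\ \cite{Cia}. Let $\Omega\subset\R^3$ be a bounded domain and let $\Sy$ denote the real symmetric $3\times3$ matrices. Frame indifference means that the energy density of a displacement $u$ is a function of the Green strain. Thus it equals $w(x,\nabla u)$, where
\begin{equation}\label{eq:w}
w(x,H)=\Psi\big(x,\ \sym H+\tfrac12H^TH\big),\qquad \sym H=\tfrac12(H+H^T),
\end{equation}
and $\Psi(x,\cdot)$ is the stored energy, defined near $0\in\Sy$. The equilibrium problem is
\begin{equation}\label{eq:main}
\begin{cases}
\dv D_Hw(x,\nabla u)=0&\text{in }\Omega,\\
u=f&\text{on }\p\Omega.
\end{cases}
\end{equation}
For small $f$, the DN map $\Lambda_\Psi$ sends $f$ to the traction $D_Hw(x,\nabla u)\nu$, where $\nu$ is the outer normal. Suppose that the body is clamped outside an open set $\Gamma\subset\p\Omega$ and that tractions are measured only on $\Gamma$. We ask:
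\begin{itemize}
\item[(1)] Do these data determine a fully anisotropic stiffness tensor $D^2_E\Psi(x,0)$, when the nonlinear response is unknown as well?
\item[(2)] Do they determine the whole stored energy $\Psi$?
\end{itemize}
We show that both answers are yes for piecewise analytic materials.

Section \ref{sec:2} contains the precise statements, and Section \ref{sec:3} the proofs.

\section{The main results}\label{sec:2}

Throughout, analytic means real-analytic. We write
\[
c_m(x)=D^m_E\Psi(x,0),\qquad C(x)=c_2(x).
\]
Thus $C$ is the stiffness tensor and $c_m$ collects the elastic constants of order $m$. We regard $C(x)$ as a self-adjoint map on $\Sy$.

\begin{assum}\label{ass}
The bounded domain $\Omega\subset\R^3$ has a $C^\infty$ boundary. There is a compact embedded $C^\infty$ surface $\cI\subset\Omega$ without boundary, possibly empty or disconnected. We call the components of $\Omega\setminus\cI$ cells. There is $r>0$ such that, for every cell $U$, the function $\Psi$ extends analytically from $U\times\{|E|<r\}$ to a neighborhood of its closure. Finally, for some $c>0$,
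\[
\Psi(x,0)=0,\qquad D_E\Psi(x,0)=0,\qquad C(x)E:E\ge c|E|^2\quad\text{for all }E\in\Sy.
\]
\end{assum}

Fix $\alpha=1/5$. Let $X$ be the Banach space of continuous vector fields on $\overline\Omega$ that are $C^{1,\alpha}$ on the closure of each cell. The following statement is standard.

\begin{thm}[Local well-posedness of the forward problem]\label{thm:forward}
Under Assumption \ref{ass} there are $\varepsilon,\delta>0$ such that for every
\[
f\in N_\varepsilon=\{f\in C^{1,\alpha}(\p\Omega;\R^3):\ \norm{f}_{C^{1,\alpha}}<\varepsilon\}
\]
problem \eqref{eq:main} has exactly one weak solution $u_f\in X$ with $\norm{u_f}_X<\delta$. The map $f\mapsto u_f$ is $C^\infty$ from $N_\varepsilon$ to $X$.
\end{thm}

We define the DN map by
\[
\langle\Lambda_\Psi(f),h\rangle=\int_\Omega D_Hw(x,\nabla u_f):\nabla v\,dx,
\]
where $v\in H^1(\Omega)$ is any extension of $h$.

\begin{thm}[Recovery of the stored energy]\label{thm:main}
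Let $\Psi$ and $\tilde\Psi$ satisfy Assumption \ref{ass} in $\Omega$, with interfaces $\cI$ and $\tilde\cI$. Let $\Gamma\subset\p\Omega$ be open and nonempty, and let $\varepsilon>0$ be so small that both DN maps are defined on $N_\varepsilon$. Suppose that
\[
\langle\Lambda_\Psi(f),h\rangle=\langle\Lambda_{\tilde\Psi}(f),h\rangle
\quad\text{for all }f,h\in C_c^\infty(\Gamma;\R^3)\text{ with }f\in N_\varepsilon.
\]
Then $c_m=\tilde c_m$ in $\Omega\setminus(\cI\cup\tilde\cI)$ for every $m\ge2$. Hence $\Psi(x,E)=\tilde\Psi(x,E)$ for these $x$ and all small $E$.
\end{thm}

To our knowledge this is new even when $\Gamma=\p\Omega$, there are no interfaces, and both energies are quadratic in $E$.

\begin{rmk}\label{rmk:main}
\begin{itemize}
\item[(a)] The tensors $C$ and $c_3$ are recovered from the first two derivatives of $\Lambda_\Psi$ at $0$. If $\Psi$ is only $C^\infty$, the proof still determines their Taylor series on $\Gamma$.
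\item[(b)] The nonlinearity is used in an essential way. A tensor that is transversely isotropic about the normal has five moduli. By symmetry, the principal symbol of the linear DN map is then described by only four real numbers. So the information in Lemma \ref{lem:identities}(a) below, which comes from the first linearization, cannot suffice, not even near an isotropic tensor.
\item[(c)] We do not settle whether the linear DN map alone determines $C$. Nor do we prove interior uniqueness for coefficients that are smooth but not analytic.
\end{itemize}
\end{rmk}

\section{Proofs of main results}\label{sec:3}

We use the conventions $(\nabla u)_{ij}=\p_ju_i$ and $(a\otimes b)_{ij}=a_ib_j$. The products $\cdot$ and $:$, and all tensors, are extended complex multilinearly. The tensors $c_m$ act on general matrices through their symmetric parts. Objects belonging to $\tilde\Psi$ carry a tilde.

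Put $w_m=D_H^mw(\cdot,0)$. By \eqref{eq:w}, $w_m$ is the sum of $c_m$ and terms that are linear in $c_2,\dots,c_{m-1}$. In particular $w_2=C$, and
\[
w_3(H_1,H_2,H_3)=c_3(H_1,H_2,H_3)+CH_1:H_2^TH_3+CH_2:H_3^TH_1+CH_3:H_1^TH_2.
\]
For a skew-symmetric matrix $R$ this gives
\begin{equation}\label{eq:frame}
w_3(R,R,H)=CH:R^TR.
\end{equation}
The third order constants do not occur in \eqref{eq:frame}.

\subsection{Local well-posedness for the forward problem}

Let $Y$ be the space of matrix fields that are $C^\alpha$ on the closure of each cell. By Korn's inequality, the problem $\dv(C\nabla u)=\dv F$, $u|_{\p\Omega}=f$, has a unique weak solution $u=\mathcal P(F,f)$. It satisfies
\begin{equation}\label{eq:schauder}
\norm{u}_X\lesssim\norm{F}_Y+\norm{f}_{C^{1,\alpha}(\p\Omega)}.
\end{equation}
This is \cite[Theorem 1.1]{LN} in the interior, and the usual Schauder estimate for strongly elliptic systems near $\p\Omega$.

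\begin{proof}[Proof of Theorem \ref{thm:forward}]
The map $Q(u)=C\nabla u-D_Hw(\cdot,\nabla u)$ is smooth from a neighborhood of $0$ in $X$ to $Y$, with $Q(0)=0$ and $Q'(0)=0$. Problem \eqref{eq:main} is equivalent to $u=\mathcal P(Q(u),f)$. The implicit function theorem gives the assertion.
\end{proof}

We write $v_f=\mathcal P(0,f)$. For $\phi\in L^\infty(\Omega)$, let $v^\phi\in H^1_0(\Omega)$ solve $-\dv(C\nabla v^\phi)=\phi$. Since $\phi$ is the divergence of a $C^\alpha$ field, namely the gradient of its Newtonian potential, \eqref{eq:schauder} gives $\norm{\nabla v^\phi}_{L^\infty}\lesssim\norm{\phi}_{L^\infty}$.

\subsection{The higher order linearization}

From now on the hypotheses of Theorem \ref{thm:main} hold. We fix $m\ge3$ and assume:
\begin{equation}\label{eq:induction}
\text{if }m\ge4,\text{ then }c_l=\tilde c_l\text{ a.e.\ in }\Omega\text{ for }2\le l<m.
\end{equation}
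Nothing is assumed when $m=3$. We say that the materials \emph{agree} on an open set if $C=\tilde C$ and $c_m=\tilde c_m$ a.e.\ there. On such a set $w_m=\tilde w_m$. Our goal is to show that the materials agree on $\Omega$.

\begin{lem}\label{lem:linearization}
For $f_1,\dots,f_m\in C_c^\infty(\Gamma)$,
\begin{align}
\int_\Omega C\nabla v_{f_1}:\nabla v_{f_2}\,dx&=\int_\Omega\tilde C\nabla\tilde v_{f_1}:\nabla\tilde v_{f_2}\,dx,\label{eq:lin2}\\
\int_\Omega w_m(\nabla v_{f_1},\dots,\nabla v_{f_m})\,dx&=\int_\Omega\tilde w_m(\nabla\tilde v_{f_1},\dots,\nabla\tilde v_{f_m})\,dx.\label{eq:linm}
\end{align}
\end{lem}

\begin{proof}
Let $u$ be the solution with data $t_1f_1+\dots+t_{m-1}f_{m-1}$. For $J\subset\{1,\dots,m-1\}$, let $\p_t^J$ be the corresponding mixed derivative at $t=0$, and put $u^J=\p_t^Ju$. The chain rule gives
\begin{equation}\label{eq:chain}
\p_t^J\big(D_Hw(x,\nabla u):\nabla v\big)=\sum w_{l+1}(\nabla u^{J_1},\dots,\nabla u^{J_l},\nabla v),
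\end{equation}
where the sum runs over all partitions $\{J_1,\dots,J_l\}$ of $J$. Testing with $v\in H_0^1(\Omega)$ shows that $u^{\{i\}}=v_{f_i}$, and \eqref{eq:lin2} follows. It also shows that for $|J|\ge2$ the field $u^J\in H^1_0(\Omega)$ is determined by the $f_i$ and by $w_2,\dots,w_{|J|+1}$.

Now take $J=\{1,\dots,m-1\}$ and $v=v_{f_m}$ in \eqref{eq:chain}, and integrate. The result is a derivative of the DN map, so it is the same for both materials. The term $l=1$ vanishes, because $u^J\in H_0^1(\Omega)$ and $v_{f_m}$ solves the linear system. The terms $1<l<m-1$ occur only for $m\ge4$, and they coincide for the two materials by \eqref{eq:induction}. The term $l=m-1$ gives \eqref{eq:linm}.
\end{proof}

\subsection{Moving the measurements into the body}

We consider two settings. In each we put $D=\Omega\setminus\cO$ and define \emph{admissible pairs}.
\begin{itemize}
\item[(i)] $\cO=\emptyset$. The admissible pairs are $(v_f,\tilde v_f)$ with $f\in C_c^\infty(\Gamma;\C^3)$.
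\item[(ii)] $\cO\subset\Omega$ is open and connected, and the materials agree on $\cO$. Moreover $\cO\supset\Omega\cap V_*$, where $V_*$ is a ball centered on $\Gamma$ with $V_*\cap\p\Omega\subset\Gamma$. The admissible pairs are $(v^\phi,\tilde v^\phi)$, where $\phi\in L^\infty(\Omega;\C^3)$ vanishes outside $\cO$.
\end{itemize}

\begin{lem}\label{lem:ucp}
In setting \textup{(ii)}, let $z\in H_0^1(\Omega)$ satisfy $\int_\Omega C\nabla z:\nabla v\,dx=0$ for all $v\in C_c^\infty(\cO)$ and all $v\in C_c^\infty(V_*)$. Then $z=0$ in $\cO$.
\end{lem}

\begin{proof}
Weak solutions of strongly elliptic systems with analytic coefficients are analytic \cite{MN}. Extend $z$ by zero outside $\Omega$. Near the center of $V_*$ it solves the system whose coefficient is the analytic extension of $C$. So it vanishes there.

By analyticity, the vanishing spreads through the connected components of $\cO\setminus\cI$. Suppose that $z$ vanishes on one side of $\cI$ near a point of $\cI\cap\cO$. Then near this point it solves the system whose coefficient is the analytic extension of $C$ from the other side, so it vanishes on both sides. Since $\cO$ is connected, the claim follows.
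\end{proof}

The next proof uses the duality between approximation and unique continuation that underlies localized potentials \cite{Lax,Geb,HL}.

\begin{lem}\label{lem:transfer}
In both settings, all admissible pairs $(v_i,\tilde v_i)$ satisfy $v_i=\tilde v_i$ in $\cO$, and
\begin{gather}
\int_D(\tilde C-C)\nabla\tilde v_1:\nabla v_2\,dx=0,\label{eq:D2}\\
\int_D\big(\tilde w_m(\nabla\tilde v_1,\dots,\nabla\tilde v_m)-w_m(\nabla v_1,\dots,\nabla v_m)\big)\,dx=0.\label{eq:Dm}
\end{gather}
\end{lem}

\begin{proof}
In setting (i) this is Lemma \ref{lem:linearization}. Indeed, in \eqref{eq:lin2} we may replace $v_{f_1}$ by $\tilde v_{f_1}$ on the left and $\tilde v_{f_2}$ by $v_{f_2}$ on the right.

Consider setting (ii). By \eqref{eq:lin2}, Lemma \ref{lem:ucp} applies to $v_f-\tilde v_f$. Hence $v_f=\tilde v_f$ in $\cO$, and \eqref{eq:D2}, \eqref{eq:Dm} hold for the pairs $(v_f,\tilde v_f)$ with $f\in C_c^\infty(\Gamma)$. We replace these pairs by admissible ones, one at a time. As a function of one pair, each left side has the form
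\[
\ell(v,\tilde v)=\int_D(F:\nabla v+\tilde F:\nabla\tilde v)\,dx,\qquad F,\tilde F\in L^\infty(D).
\]
Suppose that $\ell(v_f,\tilde v_f)=0$ for all $f\in C_c^\infty(\Gamma)$. Define $z\in H_0^1(\Omega)$ by
\[
\int_\Omega C\nabla z:\nabla v\,dx=\int_DF:\nabla v\,dx\quad\text{for all }v\in H_0^1(\Omega),
\]
and define $\tilde z$ in the same way from $\tilde C$ and $\tilde F$. Let $v\in C_c^\infty(V_*)$ have trace $f$. Testing with $v-v_f$ and with $v-\tilde v_f$ gives
\[
\int_\Omega C\nabla(z+\tilde z):\nabla v\,dx=-\ell(v_f,\tilde v_f)=0.
\]
The left side also vanishes for $v\in C_c^\infty(\cO)$. Thus $z+\tilde z=0$ in $\cO$ by Lemma \ref{lem:ucp}, and $\ell(v^\phi,\tilde v^\phi)=\int_\cO\phi\cdot(z+\tilde z)\,dx=0$. This proves \eqref{eq:D2} and \eqref{eq:Dm}.

Finally, if $\phi$ and $\psi$ vanish outside $\cO$, then
\[
\int_\cO\psi\cdot(v^\phi-\tilde v^\phi)\,dx=\int_D(\tilde C-C)\nabla\tilde v^\phi:\nabla v^\psi\,dx=0.\qedhere
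\]
\end{proof}

\subsection{Solutions in a half-space}\label{sec:half}

In this subsection $C$ is a constant positive definite stiffness tensor and $n=(0,0,1)$. Vectors orthogonal to $n$ are called tangential, and $\xi,\eta$ denote nonzero real tangential vectors. We put $\xi^\perp=n\times\xi$. The \emph{traction} of a matrix $H$ is $(CH)n$, and its \emph{tangential block} is its upper left $2\times2$ block. The matrix $T$ defined by $Ta=(C(a\otimes n))n$ is symmetric and positive definite. It follows that:
\begin{itemize}
\item a matrix is determined by its first two columns and its traction;
\item a symmetric matrix is determined by its tangential block and its traction.
\end{itemize}

We recall the surface impedance of the Stroh formalism, cf.\ \cite{Tan,FM}. For functions of $z\ge0$ write
\[
\cD U=iU\otimes\xi+\p_zU\otimes n,\qquad \cD\cdot F=iF\xi+(\p_zF)n.
\]
The field $e^{i\xi\cdot x}U(x_3)$ solves $\dv(C\nabla u)=0$ if and only if $\cD\cdot(C\cD U)=0$. By strong ellipticity, the real sextic polynomial whose roots $s$ give the solutions $e^{isz}a$ has no real root. So the decaying solutions form a space of dimension three. For such a solution $U$ and any smooth, rapidly decreasing $\Phi$,
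\begin{equation}\label{eq:energy}
\int_0^\infty C\cD U:\overline{\cD\Phi}\,dz=-(C\cD U(0))n\cdot\overline{\Phi(0)}.
\end{equation}
For $\Phi=U\neq0$ the left side is positive, since a decaying infinitesimal rigid motion is zero. Hence $U$ is determined by $a=U(0)$, and $U(z)=e^{-zB_\xi}a$ for a matrix $B_\xi$ whose eigenvalues have positive real parts. Put
\[
G_\xi(a)=ia\otimes\xi-B_\xi a\otimes n,\qquad Z_\xi a=-(CG_\xi(a))n.
\]
Then $\cD U=G_\xi(U)$, and \eqref{eq:energy} shows that $Z_\xi$ is Hermitian and positive definite. The linear maps $B_\xi,G_\xi,Z_\xi$ are analytic in $\xi$ and positively homogeneous of degree one. Replacing $\xi$ by $-\xi$ conjugates them. Note that
\begin{equation}\label{eq:Gn}
\sym G_\xi(n)=\sym(\gamma\otimes n),\qquad\text{where }\gamma=i\xi-B_\xi n=-T^{-1}Z_\xi n.
\end{equation}

Define
\begin{gather*}
q(\xi)=-\im Z_\xi n,\qquad a_0(\xi)=n+i(\re Z_\xi)^{-1}q(\xi),\\
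H_0(\xi)=G_\xi(a_0(\xi)),\qquad e_0(\xi)=\sym H_0(\xi).
\end{gather*}
The matrix $H_0(\xi)$ is analytic in $\xi$ and positively homogeneous of degree one, and $H_0(-\xi)=\overline{H_0(\xi)}$.

\begin{lem}\label{lem:half}
\begin{itemize}
\item[(a)] The symmetric parts of $G_\xi(a)+G_{-\xi}(b)$, $a,b\in\C^3$, fill the space
\[
\mathbb E_\xi=\{e\in\Sy\otimes\C:\ e:\xi^\perp\otimes\xi^\perp=0\}.
\]
\item[(b)] The vector $q(\xi)$ is tangential and $q(\xi)\cdot\xi>0$.
\item[(c)] We have $\im H_0(\xi)=R(\xi):=n\otimes\xi-\xi\otimes n$. In particular $e_0(\xi)$ is real.
\item[(d)] We have $(Ce_0(\xi))n\cdot n<0$. The tangential block of $e_0(\xi)$ is $-\sym(p(\xi)\otimes\xi)$, where $p$ is a nowhere vanishing tangential field of winding number one.
\end{itemize}
\end{lem}

\begin{proof}
(a) The matrix $G_\xi(a)+G_{-\xi}(b)$ has the same first two columns as $i(a-b)\otimes\xi$, and its traction is $-Z_\xi a-\overline{Z_\xi}b$. Since $\re Z_\xi$ is invertible, $a-b$ and the traction can be prescribed independently. The resulting tangential blocks are exactly those that annihilate $\xi^\perp\otimes\xi^\perp$.

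(b) The matrix $\im Z_\xi$ is skew, so $q\cdot n=0$. For $U=e^{-zB_\xi}n$, identity \eqref{eq:energy} gives
\[
\int_s^\infty CG_\xi(U):\overline{G_\xi(U)}\,dz=Z_\xi U(s)\cdot\overline{U(s)}.
\]
Differentiating at $s=0$ and using \eqref{eq:Gn}, we find
\[
T\gamma\cdot\bar\gamma=2\re\big((i\xi-\gamma)\cdot\overline{Z_\xi n}\big)=-2\,\xi\cdot q+2\,T\gamma\cdot\bar\gamma.
\]
Thus $2\,\xi\cdot q=T\gamma\cdot\bar\gamma>0$.

(c) By the choice of $a_0$, the vector $Z_\xi a_0$ is real and $\re a_0=n$. So $\im H_0$ has zero traction and the same first two columns as $n\otimes\xi$. The same is true of $R(\xi)$.

(d) We have $(Ce_0)n\cdot n=-Z_\xi a_0\cdot n=-\re(Z_\xi a_0\cdot\overline{a_0})<0$. The formula for the tangential block holds with $p$ the tangential part of $(\re Z_\xi)^{-1}q$. Since $p\cdot q>0$ and $q\cdot\xi>0$, the fields $p$, $q$ and $\xi$ have the same winding number.
\end{proof}

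We will use two elementary principles.

\begin{lem}\label{lem:principles}
\begin{itemize}
\item[(a)] Let the eigenvalues of $B_1,\dots,B_j$ have positive real parts, let $k\ge0$, and let $\Phi$ be a $j$-linear form on $\C^3$. If
\[
\int_0^\infty z^k\,\Phi(e^{-zB_1}a_1,\dots,e^{-zB_j}a_j)\,dz=0\quad\text{for all }a_1,\dots,a_j,
\]
then $\Phi=0$.
\item[(b)] Let $j\ge3$, and let $F(\xi_1,\dots,\xi_j)$ be analytic on $(\R^2\setminus\{0\})^j$ and positively homogeneous in each variable. If $F=0$ whenever $\xi_1+\dots+\xi_j=0$, then $F=0$ everywhere.
\end{itemize}
\end{lem}

\begin{proof}
(a) On the tensor product, $e^{-zB_1}\otimes\dots\otimes e^{-zB_j}=e^{-z\mathbb B}$, where the eigenvalues of $\mathbb B$ have positive real parts. The operator $\int_0^\infty z^ke^{-z\mathbb B}dz=k!\,\mathbb B^{-k-1}$ is invertible.

(b) By homogeneity, $F$ vanishes whenever $0$ is an interior point of the convex hull of the $\xi_i$. This is a nonempty open subset of a connected set.
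\end{proof}

\subsection{Localized potentials}\label{sec:loc}

We work in setting (i) or (ii). Let $S$ be a piece of a smooth surface. Let $V$ be a small coordinate box with coordinates $y=(y',y_3)$, where $y_3$ is the signed distance to $S$, and put $V^\pm=V\cap\{\pm y_3>0\}$. We assume that $V^+\cup V^-$ does not meet $\cI\cup\tilde\cI$, that $V^+\subset D$, and that
\begin{itemize}
\item in setting (i), $S\subset\Gamma$ and $V^-\cap\Omega=\emptyset$;
\item in setting (ii), $V^-\subset\cO$.
\end{itemize}

\begin{prop}\label{prop:jets}
All derivatives of $\tilde C-C$ and $\tilde c_m-c_m$, taken from $V^+$, vanish on $S$.
\end{prop}

The proof occupies this subsection and the next. Suppose that the proposition is false. Let $k\ge0$ be the least integer for which $\p_{y_3}^k(\tilde C-C,\,\tilde c_m-c_m)$ does not vanish identically on $S$, and let $x_0\in S$ be a point where it is nonzero. After a rigid motion and a linear change of $y'$, we may assume that $y(x_0)=0$ and $\p y/\p x(x_0)=I$. Put
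\[
(\dot C,\dot c_m,\dot w_m)=\frac1{k!}\,\p_{y_3}^k\big(\tilde C-C,\ \tilde c_m-c_m,\ \tilde w_m-w_m\big)(x_0).
\]
Thus $(\dot C,\dot c_m)\ne0$. In half-space formulas, $C,\tilde C,w_m,\tilde w_m$ denote the limits at $x_0$ from $V^+$. The objects $B_\xi,\tilde B_\xi$, and so on, are formed from $C$ and $\tilde C$ as in Section \ref{sec:half}.

We localize by oscillating boundary values, as in \cite{KV1}. Fix a cutoff $\kappa(y_3)$ that equals $1$ near $0$. It is understood that $\kappa(y_3)\chi(y')$ has compact support in $V$ for all functions $\chi$ below.

\begin{lem}\label{lem:localized}
Let $\xi$, $a\in\C^3$, a smooth function $\chi(y')$ and an integer $M>k$ be given. There are smooth profiles $U^l(y',z)$ and $\tilde U^l(y',z)$, $0\le l\le M$, which are supported over $\supp\chi$ and rapidly decreasing in $z$ with all derivatives, and which have the following properties. Put
\[
u_N=\kappa(y_3)e^{iN\xi\cdot y'}\sum_{l=0}^MN^{-l}U^l(y',Ny_3)\quad\text{in }V^+,
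\]
put $u_N=0$ in the rest of $D$, and define $\tilde u_N$ likewise.
\begin{itemize}
\item[(a)] There are admissible pairs $(v_N,\tilde v_N)$ such that, as $N\to\infty$,
\begin{align*}
\norm{\nabla(v_N-u_N)}_{L^2(D)}+\norm{\nabla(\tilde v_N-\tilde u_N)}_{L^2(D)}&=O(N^{1-M}),\\
\norm{\nabla v_N}_{L^\infty}+\norm{\nabla\tilde v_N}_{L^\infty}&=O(N^3).
\end{align*}
\item[(b)] We have $U^0=\chi U$, where $U$ is independent of $\chi$ and equals $e^{-zB_\xi}a$ at $y'=0$. The same holds with tildes.
\item[(c)] If $k\ge1$, then $\tilde U^l=U^l$ for $l<k$, and $\tilde U^k-U^k=\chi\dot U$, where $\dot U$ is independent of $\chi$. At $y'=0$, the profile $\dot U$ is the decaying solution of
\begin{equation}\label{eq:Udot}
\cD\cdot\big(C\cD\dot U+z^k\dot C\cD U\big)=0,\qquad\dot U|_{z=0}=0.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
We keep the Cartesian components of the displacement. In the coordinates $y$ the linear system reads $\dv_y(A(y)\nabla_yu)=0$, with $A(0)=C$. Applied to $e^{iN\xi\cdot y'}\Phi(y',Ny_3)$, its left side equals
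\[
N^2e^{iN\xi\cdot y'}\,\cD_N\cdot\big(A(y',z/N)\,\cD_N\Phi\big),\qquad\cD_N=\cD+N^{-1}\nabla_{y'},\quad z=Ny_3.
\]
Expand $A$ in powers of $z/N$ and collect powers of $N$. With $L_0=\cD\cdot A(y',0)\cD$ we obtain $L_0U^0=0$ and $L_0U^l=F^l$, where $F^l$ is computed from $U^0,\dots,U^{l-1}$. We impose $U^0=\chi a$ and $U^l=0$, $l\ge1$, at $z=0$.

For each $y'$, the operator $L_0$ is a half-space operator as in Section \ref{sec:half}. It has an exponentially decaying fundamental solution on the line, and its decaying solutions have arbitrary values at $z=0$. So these problems have unique rapidly decreasing solutions, which are smooth in $y'$. This gives (b), and
\begin{equation}\label{eq:residual}
\dv(C\nabla u_N)=O(N^{1-M}),\qquad\dv(\tilde C\nabla\tilde u_N)=O(N^{1-M})\qquad\text{in }L^\infty(V^+).
\end{equation}
Let $k\ge1$. Then $\tilde A-A=y_3^k\dot A(y')+O(y_3^{k+1})$, with $\dot A(0)=\dot C$. So the two recursions coincide for $l<k$, and at $l=k$ they differ only by the term $\cD\cdot(z^k\dot A\cD U^0)$. This is (c).

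In setting (i), take $f=\chi ae^{iN\xi\cdot y'}$, which is the trace of both $u_N$ and $\tilde u_N$. Then (a) follows from \eqref{eq:residual}, Korn's inequality and \eqref{eq:schauder}.

In setting (ii), extend both $u_N$ and $\tilde u_N$ to $V^-$ by
\[
\kappa(y_3)e^{iN\xi\cdot y'}\big(\chi(y')a+y_3b_N(y')\big),
\]
and by zero to the rest of $\cO$. Choose $b_N$ so that the $C$-traction of $u_N$ is continuous across $S$. This is possible by ellipticity, and $b_N$ and its derivatives are $O(N)$. Let $\phi=-\dv(C\nabla u_N)$ in $V^-$ and $\phi=0$ elsewhere. Put $(v_N,\tilde v_N)=(v^\phi,\tilde v^\phi)$. Since $\norm{\phi}_{L^\infty}=O(N^3)$, the second bound in (a) holds. By \eqref{eq:residual}, the remainder $r_N=v_N-u_N$ is $O(N^{1-M})$ in $H^1_0(\Omega)$.

Next, $\rho=\tilde v_N-\tilde u_N-r_N$ belongs to $H^1_0(\Omega)$. It vanishes in $\cO$ by Lemma \ref{lem:transfer}, so its trace on $S$ is zero and $\phi\cdot\bar\rho=0$. Hence
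\[
\int_\Omega\tilde C\nabla\rho:\nabla\bar\rho\,dx=\int_{V^+}\dv(\tilde C\nabla\tilde u_N)\cdot\bar\rho\,dx-\int_\Omega\tilde C\nabla r_N:\nabla\bar\rho\,dx.
\]
The right side is $O(N^{1-M})\norm{\rho}_{H^1}$, and Korn's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:identities}
\begin{itemize}
\item[(a)] We have $\dot C\tilde G_\xi(a):G_{-\xi}(b)=0$ for all $\xi,a,b$.
\item[(b)] Suppose that $\xi_1+\dots+\xi_m=0$ and that $(\dot C\tilde G_{\xi_i}(a_i))n=0$ for each $i$. Then
\[
\dot w_m\big(\tilde G_{\xi_1}(a_1),\dots,\tilde G_{\xi_m}(a_m)\big)=0.
\]
\end{itemize}
\end{lem}

\begin{proof}
Insert the pairs of Lemma \ref{lem:localized} into \eqref{eq:D2}, with frequencies $\xi$ and $-\xi$, and into \eqref{eq:Dm}, with frequencies $\xi_1,\dots,\xi_m$. The oscillating factors cancel. For $M$ large, we may replace $v_N,\tilde v_N$ by $u_N,\tilde u_N$ with an error $O(N^{-k})$. Substitute $z=Ny_3$, multiply by $N^{k-1}$ and $N^{k+1-m}$ respectively, and let $N\to\infty$. By Lemma \ref{lem:localized}(b) and (c), each limit has the form $\int\chi^jF\,dy'=0$, where $j=2$ or $j=m$, and $F$ is continuous and independent of $\chi$. Therefore $F(0)=0$.

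For \eqref{eq:D2} this reads
\[
\int_0^\infty z^k\,\dot C\tilde G_\xi(e^{-z\tilde B_\xi}a):G_{-\xi}(e^{-zB_{-\xi}}b)\,dz=0,
\]
and Lemma \ref{lem:principles}(a) gives (a).

To prove (b), write $G_i=G_{\xi_i}$, $B_i=B_{\xi_i}$, $U_i(z)=e^{-zB_i}a_i$, and
\[
\cT(a_1,\dots,a_m)=\int_0^\infty w_m\big(G_1(U_1),\dots,G_m(U_m)\big)\,dz.
\]

\emph{The case $k=0$.} Here \eqref{eq:Dm} gives $\cT=\tilde\cT$. Moreover, (a) and \eqref{eq:energy} give $Z_\xi=\tilde Z_\xi$. Differentiating under the integral, we obtain
\begin{equation}\label{eq:TB}
\sum_{i=1}^m\cT(a_1,\dots,B_ia_i,\dots,a_m)=w_m\big(G_1(a_1),\dots,G_m(a_m)\big),
\end{equation}
and the same with tildes. If $(\dot C\tilde G_i(a_i))n=0$, then the $C$-traction of $\tilde G_i(a_i)$ is $-\tilde Z_{\xi_i}a_i=-Z_{\xi_i}a_i$. Thus $\tilde G_i(a_i)$ and $G_i(a_i)$ have the same $C$-traction and the same first two columns. So they are equal, and $\tilde B_ia_i=B_ia_i$. Subtracting the two versions of \eqref{eq:TB} proves (b).

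\emph{The case $k\ge1$.} Now $\tilde C=C$ and $\tilde w_m=w_m$ at $x_0$. Identity \eqref{eq:Dm} gives, for all $a_1,\dots,a_m$,
\begin{multline}\label{eq:limit}
\int_0^\infty\Big(z^k\dot w_m\big(G_1(U_1),\dots,G_m(U_m)\big)\\
+\sum_{i=1}^mw_m\big(G_1(U_1),\dots,\cD\dot U_i,\dots,G_m(U_m)\big)\Big)\,dz=0.
\end{multline}
We solve \eqref{eq:Udot} explicitly. Test it on $(s,\infty)$ with the conjugate of an arbitrary decaying solution of the homogeneous equation. The integral containing $\dot C$ vanishes by (a), and the other integral is evaluated by \eqref{eq:energy}. We obtain
\[
\big(C\cD\dot U+s^k\dot CG_\xi(U)\big)n=-Z_\xi\dot U=(CG_\xi(\dot U))n\qquad\text{at }z=s.
\]
Put $K_\xi a=-T^{-1}(\dot CG_\xi(a))n$. Since $\cD\dot U-G_\xi(\dot U)=(\p_z\dot U+B_\xi\dot U)\otimes n$, it follows that $\p_z\dot U+B_\xi\dot U=z^kK_\xi U$. Thus
\[
\cD\dot U=G_\xi(\dot U)+z^kK_\xi U\otimes n,\qquad\dot U(z)=\int_0^zs^ke^{-(z-s)B_\xi}K_\xi U(s)\,ds.
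\]
By Fubini's theorem, \eqref{eq:limit} becomes $\int_0^\infty z^k\Phi(U_1,\dots,U_m)\,dz=0$, where
\begin{align*}
\Phi(a_1,\dots,a_m)={}&\dot w_m\big(G_1(a_1),\dots,G_m(a_m)\big)+\sum_{i=1}^m\cT(a_1,\dots,K_{\xi_i}a_i,\dots,a_m)\\
&+\sum_{i=1}^mw_m\big(G_1(a_1),\dots,K_{\xi_i}a_i\otimes n,\dots,G_m(a_m)\big).
\end{align*}
By Lemma \ref{lem:principles}(a), $\Phi=0$. The hypothesis of (b) says that $K_{\xi_i}a_i=0$ for all $i$, so (b) follows.
\end{proof}

\subsection{The use of frame indifference}

The next lemma extracts from the second linearization a relation that contains no third order constants.

\begin{lem}\label{lem:ward}
If $m=3$, then $\dot C\tilde e_0(\xi)=0$ for all $\xi$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:identities}(a), the matrix $\dot C\tilde e_0(\xi)=\dot C\tilde H_0(\xi)$ annihilates the range of $G_{-\xi}$. It is real by Lemma \ref{lem:half}(c), so it also annihilates the range of $G_\xi$. By Lemma \ref{lem:half}(a),
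\[
\dot C\tilde e_0(\xi)=\lambda(\xi)\,\xi^\perp\otimes\xi^\perp
\]
for some real $\lambda(\xi)$. This matrix sends $n$ to $0$, so Lemma \ref{lem:identities}(b) applies with $a_i=\tilde a_0(\xi_i)$. Together with Lemma \ref{lem:principles}(b) it gives
\[
\dot w_3\big(\tilde H_0(\xi_1),\tilde H_0(\xi_2),\tilde H_0(\xi_3)\big)=0\quad\text{for \emph{all} }\xi_1,\xi_2,\xi_3.
\]
Now $\tilde H_0(\eta)-\tilde H_0(-\eta)=2iR(\eta)$ is skew-symmetric, and $R(\eta)^TR(\eta)=\eta\otimes\eta+|\eta|^2n\otimes n$. Formula \eqref{eq:frame} is linear in $(C,c_3)$, so it also holds for $\dot w_3$ and $\dot C$. Therefore
\[
0=\dot w_3\big(R(\eta),R(\eta),\tilde H_0(\xi)\big)=\lambda(\xi)(\xi^\perp\cdot\eta)^2.
\]
Taking $\eta=\xi^\perp$ gives $\lambda(\xi)=0$.
\end{proof}

What remains is an algebraic statement.

\begin{lem}\label{lem:algebra}
Let $C,\tilde C$ be constant positive definite stiffness tensors, and let $\dot C$ be a self-adjoint map on $\Sy$. Suppose that
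\[
\dot C\tilde G_\xi(a):G_{-\xi}(b)=0\quad\text{and}\quad\dot C\tilde e_0(\xi)=0\qquad\text{for all }\xi,a,b.
\]
Then $\dot C=0$.
\end{lem}

\begin{proof}
Let $\cN\subset\Sy$ be the kernel of $\dot C$ and $\cR=\cN^\perp$ its range. Let $\epsilon(\xi)=-\sym(\tilde p(\xi)\otimes\xi)\ne0$ be the tangential block of $\tilde e_0(\xi)\in\cN$.

\emph{Step 1: $\dim\cR\le3$.} Otherwise $\dim\cN\le2$. The quadratic form $\epsilon(\xi)$ vanishes on $\xi^\perp$, and a nonzero quadratic form in the plane vanishes on at most two lines. So the matrices $\epsilon(\xi)$ are not all proportional. Hence $\dim\cN=2$, and an element of $\cN$ is determined by its tangential block. These blocks are orthogonal to some symmetric $2\times2$ matrix $P\ne0$, which means that
\[
P\xi\cdot\tilde p(\xi)=0\quad\text{for all }\xi.
\]
If $P$ had rank one, then $\tilde p$ would take values in a line. This is impossible, since its winding number is one. Hence $P$ is invertible. Then $\xi\mapsto P\xi$ has the same winding number as $\tilde p$, so $\det P>0$. We may assume that $P$ is positive definite.

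Let $J$ be the rotation by a right angle for the inner product defined by $P$. Then $\tilde p(\xi)=\mu(\xi)J\xi$, where $\mu$ has a constant sign. Since $J^2=-I$, we get $\epsilon(J\xi)=-t\,\epsilon(\xi)$ with $t=\mu(J\xi)/\mu(\xi)>0$. It follows that $\tilde e_0(J\xi)=-t\,\tilde e_0(\xi)$. This contradicts the inequality in Lemma \ref{lem:half}(d).

\emph{Step 2: $\dim\cR$ is even.} Put
\[
\cR_\xi=\{\tau\in\cR\otimes\C:\ \tau:G_{-\xi}(b)=0\text{ for all }b\},
\]
so that $\cR_{-\xi}=\overline{\cR_\xi}$. Call $\xi$ regular if $\xi^\perp\otimes\xi^\perp\notin\cR$. The nonregular $\xi$ lie on at most two lines. Otherwise $\cR$ would contain every symmetric matrix $\tau$ with $\tau n=0$, and $\epsilon$ would vanish.

Let $\xi$ be regular. By Lemma \ref{lem:half}(a), $\cR_\xi\cap\cR_{-\xi}=\{0\}$. Moreover, $\cN$ is not contained in the hyperplane $\mathbb E_\xi$, so $\cR\otimes\C=\dot C\,\mathbb E_\xi$. By Lemma \ref{lem:half}(a) for $\tilde C$ and our first hypothesis, $\dot C\,\mathbb E_\xi\subset\cR_\xi+\cR_{-\xi}$. Thus
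\begin{equation}\label{eq:split}
\cR\otimes\C=\cR_\xi\oplus\overline{\cR_\xi}\qquad\text{for regular }\xi.
\end{equation}

\emph{Step 3: $\dim\cR\ne2$.} Suppose that $\dim\cR=2$. For regular $\xi$, the space $\cR_\xi$ is then a nonreal line in $\cR\otimes\C$, which depends continuously on $\xi$. The nonreal lines form two open hemispheres of the complex projective line, and conjugation exchanges them. Since $\cR_{-\xi}=\overline{\cR_\xi}$, not every $\xi$ can be regular. Hence $\cR$ is spanned by $\eta\otimes\eta$, for some tangential $\eta$, and a second real matrix $\tau_1$.

For regular $\xi$, the nonreal line $\cR_\xi$ contains a matrix $\tau_1+\beta\,\eta\otimes\eta$ with $\beta\in\C$. Pair it with $G_{-\xi}(n)$ and use \eqref{eq:Gn}. With the real vector $d=T^{-1}\tau_1n$ we obtain
\[
d\cdot\overline{Z_\xi n}=0.
\]
By continuity this holds for all $\xi$. The imaginary part says that $d\cdot q(\xi)=0$. If the tangential part of $d$ were nonzero, choosing it as $\xi$ would contradict Lemma \ref{lem:half}(b). So $d$ is a multiple of $n$, and $n\cdot Z_\xi n>0$ forces $d=0$.

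Thus $\tau n=0$ for all $\tau\in\cR$, and so $\tau:G_{-\xi}(b)=-i\,b\cdot\tau\xi$. Then $\cR_\xi=\{\tau\in\cR\otimes\C:\tau\xi=0\}$ is invariant under conjugation, which contradicts \eqref{eq:split}.

The three steps give $\cR=\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jets}]
We have $\dot C=0$. For $m=3$ this follows from Lemmas \ref{lem:identities}(a), \ref{lem:ward} and \ref{lem:algebra}, and for $m\ge4$ from \eqref{eq:induction}. In both cases $\dot w_m=\dot c_m$, and Lemma \ref{lem:identities}(b) holds for all $a_1,\dots,a_m$. By Lemma \ref{lem:principles}(b),
\[
\dot c_m\big(\tilde G_{\xi_1}(a_1),\dots,\tilde G_{\xi_m}(a_m)\big)=0\quad\text{for all }\xi_i\text{ and }a_i.
\]
By Lemma \ref{lem:half}(a), the symmetric parts of the matrices $\tilde G_\xi(a)$ span $\Sy\otimes\C$ as $\xi$ and $a$ vary. Hence $\dot c_m=0$. This contradicts $(\dot C,\dot c_m)\ne0$.
\end{proof}

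\subsection{Unique identifiability of the stored energy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that the materials agree on $\Omega$, assuming \eqref{eq:induction}. The case $m=3$ then gives $C=\tilde C$ and $c_3=\tilde c_3$, and induction gives $c_m=\tilde c_m$ for all $m$. The equality of the energies follows from their analyticity in $E$.

Let $O\subset\Omega$ be the open set of points near which the materials agree. Apply Proposition \ref{prop:jets} in setting (i) near a point of $\Gamma$. Since the coefficients extend analytically across $\Gamma$, the set $O$ contains $\Omega\cap V_*$ for a small ball $V_*$ centered at this point. Let $\cO$ be the component of $O$ that contains this set. We are now in setting (ii).

Let $\Sigma$ be the set of points of $\cI\cap\tilde\cI$ near which $\cI$ and $\tilde\cI$ do not coincide. It is closed and nowhere dense in $\cI$. Near any point of $\cI$, the two sides of $\cI$ can therefore be joined without meeting $\Sigma$. So $\Omega\setminus\Sigma$ is connected.

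Suppose that $\cO$ does not contain $\Omega\setminus\Sigma$. Then there is a point $x_1\in\p\cO\cap(\Omega\setminus\Sigma)$, and $x_1\notin O$. By analyticity, $x_1\in\cI\cup\tilde\cI$. Near $x_1$ this union is a single smooth surface $S$, with two connected sides $V^\pm$. The set $\cO$ meets one of them, say $V^-$, and so contains it by analyticity. It does not meet $V^+$, since otherwise $x_1\in O$.

Thus Proposition \ref{prop:jets} applies. The analytic extensions of $\tilde C-C$ and $\tilde c_m-c_m$ from $V^+$ vanish to infinite order at $x_1$, so the materials agree on $V^+$ near $x_1$. This gives $x_1\in O$, a contradiction. Hence $\cO\supset\Omega\setminus\Sigma$. Since $\Sigma$ has measure zero, the materials agree on $\Omega$.
\end{proof}

\end{document}
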